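\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Z{\mathbb Z}\def\C{\mathbb C}\def\E{\mathbb E}\def\Od{\mathbb O}\def\T{\mathbb T}
\def\B{\mathcal B}\def\LL{\mathcal L}\def\DD{\mathcal D}\def\N{\mathcal N}\def\W{\mathcal W}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\len}{length}

\begin{document}
\title{Prym varieties and exact degree growth for the periodic dual AKP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the doubly periodic initial value problem for the dual AKP equation with non-zero coefficients. Modulo gauge, the phase space of each reduction is birational to a family of Prym varieties, on which the lattice shifts act by translation. This gives $h+1$ independent integrals in dimension $2h+1$, and the general solution in terms of theta functions. We deduce a closed formula for the leading coefficient of the degree growth, which was previously known only from a computed table.
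\end{abstract}

\section{Introduction}
This paper has three objectives. They concern the dual AKP equation of van der Kamp, Quispel and Zhang \cite{KQZ},
\begin{equation}\label{DAKP}
\begin{split}
0={}&a_1\Big(\frac{\tau_{\bar111}}{\tau_{011}\tau_{010}\tau_{001}}-\frac{\tau_{200}}{\tau_{100}\tau_{110}\tau_{101}}\Big)
+a_2\Big(\frac{\tau_{1\bar11}}{\tau_{101}\tau_{100}\tau_{001}}-\frac{\tau_{020}}{\tau_{010}\tau_{110}\tau_{011}}\Big)\\
&+a_3\Big(\frac{\tau_{11\bar1}}{\tau_{110}\tau_{100}\tau_{010}}-\frac{\tau_{002}}{\tau_{001}\tau_{101}\tau_{011}}\Big)
+a_4\Big(\frac{\tau_{000}}{\tau_{100}\tau_{010}\tau_{001}}-\frac{\tau_{111}}{\tau_{110}\tau_{101}\tau_{011}}\Big),
\end{split}
\end{equation}
where subscripts are shifts of $(k,l,m)$, $\bar1=-1$, and $a_1a_2a_3a_4\neq0$ throughout.
\begin{enumerate}
\item To construct, for doubly periodic reductions of any order, integrals whose generic level sets, modulo gauge, are birational to abelian varieties.
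\item To find the general solution of these reductions. If $\tau$ depends only on $n=z_1k+z_2l+z_3m$, it is
\begin{equation}\label{SOL}
\tau_n=g_nK^{n^2}\theta(Z+nV),
\end{equation}
where $\theta$ is a Prym theta function and $g_n$ is a gauge factor.
\item To prove that the degree of $\tau_n$ in the last initial value is $n^2/M+O(n)$, where
\begin{equation}\label{M}
M=\tfrac12\big(|p_1p_2p_3|+r_1p_1^2+r_2p_2^2+r_3p_3^2\big),\qquad p_k=z_i+z_j-z_k,\quad r_k=\gcd(z_k,z_i-z_j).
\end{equation}
\end{enumerate}
Here and below $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$.

In \cite{KQZ} equation (\ref{DAKP}) was obtained from conservation laws of the lattice AKP equation. Its integrability was supported by conjectures on solitons, on the Laurent property and on degree growth, and the numbers $M$ were tabulated for small $z_i$ without explanation. The soliton conjecture was proved in \cite{KZQ}, where, following an observation of Schief, (\ref{DAKP}) was identified with an equation of King and Schief \cite{KS}. That equation also follows from a two-component BKP system \cite{ZKZ}, which is the Lax pair used below. These papers do not provide the general solution of the reductions, nor enough integrals to solve them.

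Several of our tools have a history. Self-adjoint operators on the triangular lattice and their Laplace transformations were studied in \cite{ND}, and related to lattice BKP in \cite{DNS}. Prym solutions of lattice BKP, for covers with two branch points, were given in \cite{Dol}. For unramified covers, the wave function of section \ref{sth} and its theta formula are due to Grushevsky and Krichever \cite{GK}. Its linear equation is the quadrisecant identity of Fay \cite{Fay} and Beauville and Debarre \cite{BD}. The result closest to our Theorem \ref{MAIN} is George's spectral theorem for resistor networks \cite{Geo}, which builds on \cite{GoK} and concerns nodal curves and ramified covers. Finally, when the $p_i$ are odd, $2M$ has the same form as the constant conjectured by Can \cite{Can} for a different family, the three-term Gale--Robinson recurrences.

The paper is organised as follows. Section \ref{slax} sets up the Lax pair and the reductions, and section \ref{scur} the spectral curve. In section \ref{sth} we construct periodic theta function solutions, and in section \ref{sgen} we prove that they give the general solution. Formula (\ref{M}) is proved in section \ref{sdeg}.

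\section{A Lax pair, and the doubly periodic reductions}\label{slax}
Let $\E$ and $\Od$ be the points of $\Z^3$ with even and with odd coordinate sum. Write $\tau(x)=\tau_{k,l,m}$ for $x=(l+m,k+m,k+l)\in\E$. Choose roots $A_0^2=-a_4$ and $A_i^2=a_i$. For $s\in\{\pm1\}^3$ put $\epsilon(s)=s_1s_2s_3$. Put $A_s=A_0$ if $s=\pm(1,1,1)$, and $A_s=A_i$ if $s_i$ differs from the other two entries. With $y=x+(1,1,1)\in\Od$, equation (\ref{DAKP}) reads
\begin{equation}\label{KS}
\sum_s\epsilon(s)A_s^2\,\frac{\tau(y+s)}{\tau(y+s_1e_1)\tau(y+s_2e_2)\tau(y+s_3e_3)}=0 .
\end{equation}
Label a unit cube by its centre $c$, and let $y^*=2c-y$ be the vertex opposite to $y$. The Lax pair is the following linear system for a function $\sigma$ on $\Od$:
\begin{equation}\label{LAX}
E_c(\sigma):=\sum_{y\in\Od\text{ a vertex of }c}A_{y^*-y}\,\tau(y^*)\,\sigma(y)=0\qquad\text{for all }c.
\end{equation}
The sign $\epsilon_c=\epsilon(y^*-y)$ is the same for the four odd vertices of $c$. Consider the quadratic form $q_c=\epsilon_cE_c^2/\pi_c$, where $\pi_c$ is the product of $\tau$ over the even vertices. For $c=y+s/2$, the coefficient of $\sigma(y)^2$ in $q_c$ is the term $s$ of (\ref{KS}). The coefficient of $2\sigma(y)\sigma(y+s_1e_1+s_2e_2)$ is
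\begin{equation}\label{OFF}
\epsilon(s)\,\frac{A_{(s_1,s_2,1)}A_{(s_1,s_2,-1)}}{\tau(y+s_1e_1)\tau(y+s_2e_2)},
\end{equation}
and similarly for the other faces. This is odd in $s_3$, so two cubes with a common face contribute opposite mixed terms. The matrix of $\sum_cq_c$ is therefore diagonal, with the left hand sides of (\ref{KS}) as entries. In particular, (\ref{KS}) holds if (\ref{LAX}) has a nowhere zero solution.

A \emph{gauge factor} is a nowhere zero function $g=g_1(x_1)g_2(x_2)g_3(x_3)$ on $\Z^3$. The substitution $(\tau,\sigma)\mapsto(g\tau,g\sigma)$ preserves (\ref{KS}) and (\ref{LAX}).

\begin{lemma}\label{GAUGE}
Let $\gamma:\Z^3\to\C^*$. Suppose that, for odd $y$, each ratio $\gamma(y\pm e_i)/\gamma(y)$ depends only on $y_i$. Then $\gamma$ becomes a gauge factor when its values on $\Od$ are multiplied by a suitable constant.
\end{lemma}
\begin{proof}
The ratio $\gamma(x+e_i)/\gamma(x)$ is a function $\rho_i^0(x_i)$ on $\E$ and a function $\rho_i^1(x_i)$ on $\Od$. Going round a unit square gives $\rho_i^0/\rho_i^1=\rho_j^0/\rho_j^1$. So this quotient is a constant, and rescaling on $\Od$ makes it $1$.
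\end{proof}

Now let $\tau$ be periodic under a lattice $\Lambda=\Z\lambda'+\Z\lambda''\subset\E$ of rank two. Put
\[
p=\lambda'\times\lambda'',\qquad d=|p_1|+|p_2|+|p_3|,\qquad r_i=\gcd(\lambda'_i,\lambda''_i),\qquad r=r_1+r_2+r_3 .
\]
The vectors $\mu_i=p\times e_i=\lambda_i'\lambda''-\lambda_i''\lambda'$ lie in $\Lambda$, so the $p_i$ have equal parity. The vector $\nu_i=\mu_i/r_i$ generates $\Lambda\cap\{x_i=0\}$. With $z_k=(p_i+p_j)/2$ we have
\begin{equation}\label{MU}
\mu_k=(z_i-z_j)(e_i+e_j)+z_k(e_i-e_j).
\end{equation}
The \emph{scalar reductions} of \cite{KQZ} have positive $z_i$ with $\gcd(z_1,z_2,z_3)=1$, and $\Lambda=\{x\in\E:n(x)=0\}$, where $n=z_1k+z_2l+z_3m=p\cdot x/2$. For these, $p_k$ and $r_k$ are as in (\ref{M}).

Reflections and permutations of the coordinates only permute the $A_s$, so we may take $p_1,p_2\ge p_3\ge0$. We assume throughout that
\begin{equation}\label{ADM}
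p_3>0,\qquad\text{or}\qquad p_1p_2\neq0,\quad p_3=0,\quad 2e_3\in\Lambda,\quad A_0^2\neq A_3^2 .
\end{equation}
This covers all scalar reductions, except those with $z_k=z_i+z_j$ and $a_k+a_4=0$, for which the highest iterate drops out of the equation.

Call $\ell(x)=p\cdot x$ the \emph{level} of $x$. If $b\in\E$ has positive level, then $\Lambda+\Z b$ has index $\ell(b)/2$ in $\E$. A half-open slab of width $\ell(b)$ thus contains $\ell(b)/2$ classes of even points modulo $\Lambda$, and as many of odd points. By (\ref{ADM}), equation (\ref{KS}) can be solved for its highest and for its lowest value, whose levels are $\ell(y)\pm d$. So the initial values are the $d$ values of $\tau$ on the slab $0\le\ell<2d$.

Let $G$ be the group of $\Lambda$-periodic gauge factors. For $g\in G$ each $g_i(x_i+\lambda_i)/g_i(x_i)$ is constant. Hence $g$ is a character of $\Z^3/\Lambda$ times a gauge factor in which $g_i$ has period $r_i$. It follows that $\dim G=1+(r-2)=r-1$. The reduced phase space is the torus $X=(\C^*)^d/G$.

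\section{The spectral curve}\label{scur}
Let $\T=\mathrm{Hom}(\Lambda,\C^*)$, with monomials $w^\lambda$ and involution $\iota(w)=w^{-1}$. Consider the polygon
\[
\Delta=\sum_i[-\tfrac12,\tfrac12]\,\mu_i=\{x\in\Lambda\otimes\mathbb R:\ |x_k|\le(p_i+p_j)/2\text{ for all }k\}.
\]
It is a hexagon, or a parallelogram if $p_3=0$. Its vertices have the form $\frac12p\times s\in\Lambda$. It has area $d$ and $2r$ boundary lattice points. By Pick's formula it has $d-r+1$ interior lattice points, and by symmetry this number is odd. So
\[
h=(d-r)/2
\]
is a non-negative integer.

Let $Y$ be the toric surface of $\Delta$. Let $D_i$ be the boundary curve belonging to the side where $x_i$ is maximal, and $D_i'=\iota D_i$. If $p_3=0$ then $D_1=D_2'$. The monomial $w^\lambda$ has a pole of order $\lambda_i/r_i$ along $D_i$, and $w^{\nu_i}$ is a coordinate on $D_i$. Define a character $\chi_k$ of $\E_k=\E\cap\{x_k=0\}$, and a number $t_k$, by
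\[
\chi_k(e_i+e_j)=-A_k/A_0,\qquad\chi_k(e_i-e_j)=-A_i/A_j,\qquad t_k=\chi_k(\nu_k).
\]
Let $P_i\in D_i$ be the point $w^{\nu_i}=t_i$, and $P_i'=\iota P_i$. These six points are distinct, because when $p_3=0$ the values of $w^{2e_3}$ at $P_1$ and $P_2'$ have ratio $A_3^2/A_0^2$.

Call a Laurent polynomial $F$ \emph{symmetric} if $F\circ\iota=F$. Let $\B$ be the set of symmetric $F$ with Newton polygon $\Delta$, normalised at one vertex, whose curve $C\subset Y$ cuts the boundary in $\sum r_i(P_i+P_i')$.

\begin{lemma}\label{CURVE}
(a) $\B$ is an affine space of dimension $h+1$, with the interior coefficients as coordinates.

(b) A general symmetric polynomial supported in the interior of $\Delta$ is, near each of the six points, a local equation for the boundary of $Y$.

(c) For $F$ in a dense open set $\B^\circ\subset\B$, the curve $C$ is smooth and irreducible of genus $2h+1$, the involution $\iota$ acts freely on it, and $\dv w^\lambda=\sum\lambda_i(P_i'-P_i)$.
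\end{lemma}
\begin{proof}
(a) The coefficients along each side are prescribed up to a factor. Since $\lambda\times\mu_i=\lambda_ip$, the vectors $\mu_i$ orient the sides belonging to the $D_i$ in the same sense. Along $\mu_i$, and along its mirror image, the factor $(w^{\nu_i}-t_i)^{r_i}$ multiplies the vertex coefficient by $(-t_i)^{-r_i}$. Half of the boundary contains one such segment for each $i$. So symmetric boundary coefficients exist precisely when $\prod(-t_i)^{r_i}=1$. By (\ref{MU}) we have $\prod\chi_i(\mu_i)=(-1)^{z_1+z_2+z_3}=(-1)^d$, and $d-r$ is even, so this holds.

(b) The lattice row next to a side meets $\Delta$ in a segment at least as long as the side, and longer if $\Delta$ is a hexagon. Its length thus exceeds $1$, except for the sides of $D_3,D_3'$ when $p_3=0$ and $r_3=1$. In that case the adjacent sides have primitive direction $2e_3$, so the ends of the segment are not lattice points. Hence the row always contains an interior lattice point $\mu$. The polynomial $w^\mu+w^{-\mu}$ has the required property, or the constant $1$ if the row passes through $0$.

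(c) Varying the constant term makes $C$ smooth in $\T$ and moves it off the four fixed points of $\iota$. Part (b) gives smoothness on the boundary. An ample curve is connected, and its genus is the number of interior points. The last claim holds because $C$ meets $D_i$ with multiplicity $r_i$ at $P_i$.
\end{proof}

Let $\tau$ be a nowhere zero periodic solution, and let $\eta\in\mathbb R\setminus(\Z+d/2)$. Let $H_\eta$ be the symmetric matrix of the quadratic form
\[
\sum_{\ell(c)>\eta}q_c .
\]
By (\ref{OFF}), its non-zero off-diagonal entries correspond to the faces separating a cube above $\eta$ from a cube below $\eta$. By (\ref{KS}), it is supported on $W=W_\eta=\{y\in\Od:|\ell(y)-\eta|<d/2\}$. Every solution of (\ref{LAX}) satisfies $H_\eta\sigma=0$.

Restricting to functions on $W$ with $\sigma(y+\lambda)=w^\lambda\sigma(y)$ gives a finite matrix $H_\eta(w)$, with transpose $H_\eta(w^{-1})$. For $\eta=(d-1)/2$ we write $H(w)$. Its entries are Laurent polynomials in the initial values. For example, $z=(1,1,1)$ gives the $1\times1$ matrix
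\[
H(w)=\frac1{\tau_0\tau_1}\Big(A_0^2\frac{\tau_0\tau_2}{\tau_1^2}-\sum_{a,b=1}^3A_aA_bw^{e_a-e_b}\Big).
\]

\begin{lemma}\label{DET}
The polynomial $\det H_\eta(w)$ is supported in $\Delta$. Its part on the side where $x_3$ is maximal is non-zero, and involves only entries of the form (\ref{OFF}).
\end{lemma}
\begin{proof}
A term of the determinant is a $\Lambda$-periodic permutation of $W$, and its exponent is the sum of the steps over $W/\Lambda$. A step raising $x_3$ crosses a separating face that contains the edge $[y,y+e_3]$. Such faces exist only for $y$ in $W^+=\{y\in W:\ell(y)-\eta<d/2-p_3\}$. The step ends in $W^-=\{y\in W:\ell(y)-\eta>p_3-d/2\}$. Both sets have $(p_1+p_2)/2$ classes, which bounds the third coordinate of the exponent. The other five bounds are obtained in the same way.

In case of equality, $W^+$ is mapped onto $W^-$ by raising steps. The set $W\setminus W^+$ is mapped, at constant $x_3$, onto $W\setminus W^-=(W\setminus W^+)-e_1-e_2$. No such step lowers the level by more than $p_1+p_2$, so all of them equal $-e_1-e_2$. The corresponding faces are separating, so these entries are non-zero.

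The raising steps between two consecutive planes $x_3=\mathrm{const}$ cross the faces of an infinite staircase. Modulo $\Lambda$ they form disjoint even cycles. Each cycle has two perfect matchings, whose exponents differ by the non-zero period of the staircase. The part in question is thus a product of non-zero entries and non-zero binomials.
\end{proof}

\section{The theta function solution}\label{sth}
Fix $F\in\B^\circ$. We use the following results of Mumford \cite{Mum}. The line bundles of degree $2h$ on $C$ whose norm is the canonical bundle of $C/\iota$ form two translates $\Pr^+$ and $\Pr^-$ of the $h$-dimensional Prym variety. On them $h^0$ is even and odd respectively, and twisting by $q-\iota q$, for $q\in C$, interchanges them. The theta divisor $\Theta=\{h^0>0\}$ cuts out $2\Xi$ on $\Pr^+$, where $\Xi$ is a principal polarisation. We identify $\Pr^+$ with $\C^h/(\Z^h+\Omega\Z^h)$ so that $\Xi=\{\theta=0\}$, where $\theta$ is Riemann's theta function for $\Omega$. If $h=0$ then $\theta=1$.

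For $L\in\Pr^+$ and $x\in\Z^3$ put $L_x=L\big(\sum x_i(P_i-P_i')\big)$. Call $L$ \emph{regular} if $h^0(L_x)=0$ for all even $x$. This excludes countably many divisors of $\Pr^+$. We regard sections of $L_x$ as rational sections of $L$.

\begin{lemma}\label{BOX}
Let $L$ be regular.

(a) For odd $y$, the bundle $L_y$ has one section $\psi_y$ up to scale, and it vanishes at none of the six points.

(b) The $\psi_y$ in a box $\prod[\alpha_i,\beta_i]$, with $\alpha_i<\beta_i$, span $H^0\big(L(\sum\beta_iP_i-\sum\alpha_iP_i')\big)$. This space has dimension $\sum(\beta_i-\alpha_i)$.

(c) The four $\psi_y$ of a unit cube satisfy exactly one linear relation, and all its coefficients are non-zero.
\end{lemma}
\begin{proof}
(a) A section of $L_y$ vanishing at $P_i$ or $P_i'$ is a section of $L_{y\mp e_i}$, hence zero. So $h^0(L_y)\le1$, and $h^0(L_y)$ is odd.

(b) Start from an even point $x$ of the box, where $H^0(L_x)=H^1(L_x)=0$. Add layers one at a time, first completing a unit cube. Each layer raises $h^0$ by one. It also contains an odd point $y$, and by (a) the section $\psi_y$ is not in the previous space.

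(c) The four sections span a space of dimension three. Any two odd vertices $y,y'$ lie on one face. At the corresponding point $P_k$ or $P_k'$, the sections $\psi_y,\psi_{y'}$ have equal order, lower than that of the other two. So if one coefficient vanishes, all do.
\end{proof}

If multiples $\sigma(y)$ of the $\psi_y$ satisfy (\ref{LAX}), then the comparison of leading terms used in (c) gives
\begin{equation}\label{BDY}
\frac{\sigma(y')}{\sigma(y)}(P_k)=\chi_k(y'-y)\frac{\tau(y'-e_k)}{\tau(y-e_k)},\qquad
\frac{\sigma(y')}{\sigma(y)}(P_k')=\chi_k(y-y')\frac{\tau(y'+e_k)}{\tau(y+e_k)} .
\end{equation}
This holds first for face diagonals, and then, by multiplying, whenever $y'-y\in\E_k$.

We say that a nowhere zero periodic function $\tau$ \emph{belongs to} $(F,L)$ if there are non-zero multiples $\sigma(y)$ of the $\psi_y$ which satisfy (\ref{LAX}) and $\sigma(y+\lambda)=w^\lambda\sigma(y)$. Such a $\tau$ solves (\ref{KS}).

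Let $\hat\iota$ be a lift of $\iota$ to the universal cover of $C$. Let $u$ be the Abel--Prym map from this cover to $\C^h$, with its additive constant fixed by $u\circ\hat\iota=-u$. Then $u(q)\pm u(q')$ represents $(q-\iota q)\pm(q'-\iota q')$. Choose lifts of the $P_i$, and put $U_i=u(P_i)$ and $x\cdot U=\sum x_iU_i$. If $Z$ represents $L$, then $Z+x\cdot U$ represents $L_x$ for even $x$.

\begin{proposition}\label{EX}
Let $L$ be regular. The functions belonging to $(F,L)$ form a single $G$-orbit, namely
\begin{equation}\label{THETA}
\tau(x)=g(x)\,e^{Q(x)+b\cdot x}\,\theta(Z+x\cdot U),\qquad g\in G,
\end{equation}
for a certain quadratic form $Q$, independent of $Z$, and a certain $b\in\C^3$.
\end{proposition}
\begin{proof}
\emph{The wave function.} Let $N$ be a bundle of degree $2h$ with $h^0(N)=1$. By Riemann's theorem \cite[Ch.~II, \S3]{Tata}, the pull-back of $\Theta$ under $(q',q)\mapsto N(q'-q)$ is the sum of the diagonal, the zeros in $q$ of the section of $N$, and the zeros in $q'$ of the section of $K_C\otimes N^{-1}$. Take $N=L_y$, so that $K_C\otimes N^{-1}=\iota^*N$, and restrict to $q'=\iota q$, which misses the diagonal. As $\Theta$ cuts out $2\Xi$, we find that $\theta(Z+y\cdot U-u)$ has the same zeros as $\psi_y$.

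So, for $x\in\E$ and up to a constant,
\[
\frac{\psi_{y+x}}{\psi_y}=f_x\,\frac{\theta(Z+(y+x)\cdot U-u)}{\theta(Z+y\cdot U-u)} .
\]
Here $f_x$ has divisor $\sum x_i(P_i'-P_i)$. Its multipliers under deck transformations are constants which depend only on $x$, and do so multiplicatively. These data fix $f_x$ up to scale, independently of $y$ and $Z$. Since $\hat\iota$ reverses the divisor and the periods of $u$, the product $f_x\cdot(f_x\circ\hat\iota)$ is constant. By normalising on a basis of $\E$ we arrange that $f_{x+x'}=f_xf_{x'}$ and $f_x\circ\hat\iota=1/f_x$. Fix $y_0\in\Od$ and put
\[
\tau(x)=\theta(Z+x\cdot U),\qquad\sigma(y)=f_{y-y_0}\,\theta(Z+y\cdot U-u).
\]
The $\sigma(y)$ are multiples of the $\psi_y$, up to a factor common to all $y$.

\emph{The coefficients.} Write the relation of Lemma \ref{BOX}(c) as $\sum B_{c,y}\tau(y^*)\sigma(y)=0$. Let $y,y'$ lie on the upper face of $c$ in direction $k$, so that $y^*=y'-e_k$. Evaluating at $P_k$ gives $B_{c,y}/B_{c,y'}=-f_{y'-y}(P_k)$. For the lower face, evaluating at $\hat\iota P_k$ gives $-f_{y-y'}(P_k)$. These ratios depend only on the directions $y^*-y$ and $y'^*-y'$, and do not change when both are reversed. So (\ref{LAX}) holds with some non-zero constants $B_s=B_{-s}$ in place of $A_s$.

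Multiplying $\tau$ and $\sigma$ by $e^{Q}$, with $Q$ a quadratic form, replaces $B_s$ by $B_se^{-Q(s)/2}$. The three mixed coefficients of $Q$ can be chosen to make this proportional to $A_s$. Then (\ref{LAX}) and (\ref{BDY}) hold.

\emph{Periodicity.} Let $\lambda\in\Lambda$. By Lemma \ref{CURVE}(c), $\lambda\cdot U=N'+\Omega N''$ with $N',N''\in\Z^h$. The quasi-periodicity of $\theta$ gives
\[
\tau(x+\lambda)=\gamma_\lambda(x)\tau(x),\qquad\sigma(y+\lambda)=f_\lambda e^{2\pi\sqrt{-1}\,N''\cdot u}\,\gamma_\lambda(y)\sigma(y),
\]
where $\gamma_\lambda$ is the exponential of an affine function on $\Z^3$. The factor $f_\lambda e^{2\pi\sqrt{-1}\,N''\cdot u}$ is single valued on $C$. It has the same divisor as $w^\lambda$ and, like $w^\lambda$, it is inverted by $\iota$. So it equals $\pm w^\lambda$, and we absorb the sign into $\gamma_\lambda$ as $(\pm1)^{x_1+x_2+x_3}$.

Now $\gamma_\lambda(x)=\gamma_\lambda(0)\prod\beta_i(\lambda)^{x_i}$, where the $\beta_i$ are characters of $\Lambda$. Equation (\ref{BDY}) with $y'=y+\nu_i$ reads $t_i\gamma_{\nu_i}(y)=t_i\gamma_{\nu_i}(y-e_i)$, that is, $\beta_i(\nu_i)=1$. Hence $\beta_i(\lambda)=\kappa_i^{2\lambda_i}$ for some constant $\kappa_i$. After dividing $(\tau,\sigma)$ by the gauge factor $\prod\kappa_i^{x_i^2}$, the $\gamma_\lambda$ are constants and form a character of $\Lambda$. Extend this character to $\Z^3$ and divide by it as well. The resulting $\tau$ belongs to $(F,L)$, and so does $g\tau$ for every $g\in G$.

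\emph{Uniqueness.} Suppose $\tau'$ also belongs to $(F,L)$, with wave function $\sigma'$. Put $\gamma=\tau'/\tau$ on $\E$ and $\gamma=\sigma'/\sigma$ on $\Od$. Then $\gamma$ is periodic, and by (\ref{BDY}) it satisfies the hypothesis of Lemma \ref{GAUGE}. So $\tau'\in G\tau$.
\end{proof}

\section{Integrals and the general solution}\label{sgen}
Let $\Bbbk\subset\C$ be the algebraic closure of $\mathbb Q(a_1,\dots,a_4)$. A point of a variety over $\Bbbk$ is \emph{generic} if it lies in no proper subvariety defined over $\Bbbk$. Let $\mathcal P\to\B^\circ$ be the family of the varieties $\Pr^+$. It is irreducible, of dimension $2h+1$.

\begin{theorem}\label{MAIN}
Consider a doubly periodic reduction of (\ref{DAKP}) satisfying (\ref{ADM}).
\begin{enumerate}
\item There is a birational map $X\dashrightarrow\mathcal P$, $\tau\mapsto(F,L)$. It turns the shift by $\nu\in\E$ into the translation $(F,L)\mapsto(F,L_\nu)$.
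\item The polynomial $F$ is proportional to $\det H(w)$. Its $h+1$ interior coefficients are algebraically independent integrals. Their generic level set in $X$ is birational to the Prym variety of $C\to C/\iota$.
\item The solution with generic initial values is given by (\ref{THETA}).
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that $\tau$ belongs to at most one pair $(F,L)$. If it belongs to $(F,L)$, then $\sigma$ gives a kernel vector of $H_\eta(w)$ on $C$. So $F$ divides $\det H_\eta$, and by Lemma \ref{DET} the quotient is a non-zero constant. Thus $\tau$ determines $F$.

Since $C$ is smooth, $H_\eta(w)$ has corank one on $C\cap\T$. So $\tau$ determines the ratios $\sigma(y')/\sigma(y)$ within each $W_\eta$. Points differing by $e_3\pm e_1$ or $e_3\pm e_2$ lie in a common $W_\eta$, and these vectors generate $\E$. Hence all ratios are determined. For a large box, Lemma \ref{BOX}(b) says that they define a complete linear system without base points. This determines its line bundle, and hence $L$.

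Next we compute $\dim X$. An element of $G$ which is $1$ on the initial slab fixes the solutions (\ref{THETA}), so it is $1$ on $\E$, and then it is $\pm1$ on $\Od$. Hence $\dim X=d-(r-1)=2h+1$.

Together with Proposition \ref{EX}, this shows that ``belonging to'' is a bijection between the points of $\mathcal P$ with $L$ regular and a subset of $X$. Its definition is algebraic, so it commutes with all automorphisms of $\C$ over $\Bbbk$. Corresponding points are therefore fixed by the same automorphisms, and generate the same field over $\Bbbk$.

A generic point of $\mathcal P$ is regular, and its field has transcendence degree $2h+1$. So its partner is a generic point of $X$, and the equality of fields is a birational map. All generic points of $X$ are conjugate under these automorphisms, so each has a partner. Finally, if $\tau$ belongs to $(F,L)$ then $\tau(\cdot+\nu)$ belongs to $(F,L_\nu)$. All three statements follow.
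\end{proof}

For a scalar reduction choose $\nu\in\E$ with $n(\nu)=1$, and put $x=n\nu$ in (\ref{THETA}). This gives (\ref{SOL}), with $V=\nu\cdot U$ and $K=e^{Q(\nu)}$. The factor $g_n$ is a geometric progression times sequences of periods $r_1,r_2,r_3$. For instance, $z=(1,2,2)$ gives a recurrence of order $5$ that is solved on elliptic curves. The choice $z=(4,5,6)$ gives one of order $15$, with seven integrals and Prym varieties of dimension six.

\section{Degree growth}\label{sdeg}
\begin{theorem}\label{DEG}
Consider a scalar reduction satisfying (\ref{ADM}). Let $\tau_0,\dots,\tau_{d-2}$ be generic complex numbers, and let $\tau_{d-1}=\xi$ be an indeterminate. Then the numerator of $\tau_n\in\C(\xi)$ has degree $n^2/M+O(n)$, with $M$ given by (\ref{M}). The denominator has degree $O(n)$.
\end{theorem}

This is the degree that was computed in \cite[Section 6]{KQZ}. For $z=(1,1,7)$, $(3,7,7)$, $(4,7,7)$ and $(3,4,7)$, formula (\ref{M}) gives $259$, $240$, $296$ and $168$, as tabulated there. To prove the theorem we determine the order of $\tau_n$ at every place $v$ of $\C(\xi)$.

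\subsection*{The pencil of spectral curves}
By Theorem \ref{MAIN}, $\tau$ belongs to a pair $(F,L)$ defined over $\C(\xi)$. The value $\xi$ has level $2d-2$. It enters the matrix $H$ linearly, and only in the diagonal entry at the class $y_0$ of level $d-2$. By Lemma \ref{DET} the normalisation of $F$ does not involve $\xi$. So $F=F_0+\xi F_1$, where $F_1$ is proportional to the diagonal cofactor of $H(w)$ at $y_0$. It is supported in the interior of $\Delta$, because the boundary coefficients of $F$ are fixed.

\begin{lemma}\label{PEN}
Up to scale, $F_1$ is a generic symmetric polynomial supported in the interior of $\Delta$. Each of its irreducible factors has a centrally symmetric Newton polygon.
\end{lemma}
\begin{proof}
The $\sigma(y)$ with $y\in W$ have no common zero on $C\cap\T$. Indeed, a common zero would spread to all odd $y$ by (\ref{LAX}), applied to cubes whose highest or lowest vertex is odd, contradicting Lemma \ref{BOX}(b). On $C\cap\T$ the adjugate of $H(w)$ has rank one, with columns proportional to $\sigma$ and rows proportional to $\iota^*\sigma$. So $F_1$ vanishes there exactly on the zeros of $\psi_{y_0}$ and their images under $\iota$.

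For fixed $F$, the class $[F_1]\in\mathbb P^h$ thus leaves finitely many possibilities for $L$. The map $L\mapsto[F_1]$ is therefore dominant, which proves the first claim. If the interior lattice points are not collinear, $F_1$ is irreducible by Bertini's theorem. Otherwise it is a constant or a product of binomials.
\end{proof}

Let $S\to\mathbb P^1$ be an $\iota$-equivariant resolution of the total space $\{F_0+\xi F_1=0\}\subset Y\times\mathbb P^1$, which is an isomorphism over the smooth locus. It is a rational surface, with a map $\rho:S\to Y$. The six points $P_i,P_i'$ give pairwise disjoint sections, which we denote by the same letters. Extend $L$ to a line bundle $\LL$ on $S$, and put
\[
\DD_x=\sum x_i(P_i-P_i'),\qquad\LL_x=\LL(\DD_x).
\]

\subsection*{A local formula}
Fix $v$, with local ring $R$, and take cohomology on $S$ restricted to $\mathrm{Spec}\,R$. For even $x$ the number $\delta_v(x)=\len H^1(\LL_x)$ is finite.

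\begin{lemma}\label{LOC}
There are functions $\phi_i$ such that $\delta_v(x)-2\ord_v\tau(x)=\sum\phi_i(x_i)$ on $\E$.
\end{lemma}
\begin{proof}
Let $y$ be odd, and put $\N=\LL_y$, $P=P_i$, $P'=P_i'$. There are exact sequences
\begin{gather*}
0\to H^0(\N)\to\N|_P\to H^1(\N(-P))\to H^1(\N)\to0,\\
0\to\N(P')|_{P'}\to H^1(\N(-P))\to H^1(\LL_{y-e_i})\to0 .
\end{gather*}
Let $\omega$ be the relative dualising sheaf, so that $\mathrm{Hom}(H^1(\N),R)=H^0(\omega\otimes\N^{-1})$. The sequences show that $\delta_v(y-e_i)$ is a sum of three terms:
\begin{itemize}
\item the length of the torsion of $H^1(\N)$;
\item the order of a generator of $H^0(\N)$, restricted to $P$;
\item the order of a generator of $H^0(\omega\otimes\N^{-1})$, restricted to $P'$.
\end{itemize}
Now $\omega\otimes\N^{-1}$ is $\iota^*\N$ twisted by a vertical divisor that does not depend on $y$. The two generators are $\sigma(y)$ and $\iota^*\sigma(y)$, times powers of a uniformiser. Hence
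\[
\delta_v(y-e_i)=2\ord_v\big(\sigma(y)|_{P_i}\big)+B(y)+\mathrm{const},
\]
where $B(y)$ does not depend on $i$, and the constant does not depend on $y$. The same formula, with the same $B$, holds for $y+e_i$ and $P_i'$.

As the sections are disjoint, $\LL_y|_{P_i}$ and $\LL_y|_{P_i'}$ depend only on $y_i$. By (\ref{BDY}), the function $\phi=\delta_v-2\ord_v\tau$ therefore has the property that $\phi(y\mp e_i)-B(y)$ depends only on $y_i$. The additive form of Lemma \ref{GAUGE} completes the proof.
\end{proof}

Let $\Phi_x$ be a $\mathbb Q$-divisor in the fibre over $v$, linear in $x$, such that $\DD_x+\Phi_x$ is orthogonal to every component of that fibre. The quadratic form $Q_v(x)=-\frac12\Phi_x^2$ is non-negative.

We need a theorem of Buium and Voloch \cite{BV}; see also \cite[Theorem 1]{Bui}. \emph{Let $J$ be an abelian variety over $\C(\xi)$ with zero trace over $\C$, and let $\Theta$ be an ample effective divisor. Then the local height of $\Theta$ at any place is bounded on the rational points of $J$ outside $\Theta$.} The Jacobian of $C$ has zero trace, because $S$ is rational.

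\begin{lemma}\label{KAPPA}
We have $\ord_v\tau_n=\kappa_vn^2+O(n)$, where $\kappa_v$ is the unique number such that $Q_v(x)-2\kappa_vn(x)^2$ is a diagonal form.
\end{lemma}
\begin{proof}
For a divisor $\W$ in the fibre, the Riemann--Roch theorem gives
\begin{equation}\label{RR}
\len H^1(\LL_x)-\len H^1(\LL_x(\W))=\W\cdot\LL_x+\tfrac12\W\cdot(\W-K_S).
\end{equation}
For $\W=\lfloor\Phi_x\rfloor$ the right hand side is $Q_v(x)+O(|x|)$, and the bundles $\LL_x(\W)$ have only finitely many multidegrees. The bundles of one multidegree are $R$-points of a scheme of finite type, a translate of the identity component of the N\'eron model \cite[Ch.~9]{BLR}. On this scheme the determinant of cohomology defines a divisor extending $\Theta$. So $\len H^1(\LL_x(\W))$ is a local height of $\Theta$ up to a bounded term, and hence is bounded. Thus $\delta_v(x)=Q_v(x)+O(|x|)$.

For $\lambda\in\Lambda$ the divisor $\DD_\lambda+\dv w^\lambda$ is vertical. By (\ref{RR}), $\delta_v(x+\lambda)-\delta_v(x)$ is affine in $x$. Since $\tau$ is periodic, $\phi_i(x_i+\lambda_i)-\phi_i(x_i)$ is affine on each parity class of $x_i$, with the same slope on both. Choosing $\lambda_i\ne0$ gives $\phi_i(x_i)=c_ix_i^2+O(|x_i|)$ for a constant $c_i$. Therefore
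\[
2\ord_v\tau(x)=Q_v(x)-\sum c_ix_i^2+O(|x|).
\]
The left hand side is $\Lambda$-periodic, so the quadratic form on the right is a multiple $2\kappa_vn(x)^2$. Uniqueness holds because $p_1p_2\neq0$.
\end{proof}

\subsection*{The finite places}
For all but finitely many $v$ the fibre is irreducible, and $\delta_v=\ord_v\tau=0$ on the initial slab. Then $\delta_v$ is periodic. So $\exp\sum\phi_i(x_i)$ maps periodic solutions to periodic solutions without changing their initial values, and it must be $1$ on $\E$. At these places $2\ord_v\tau_n=\delta_v\ge0$ for all $n$.

At the remaining finite places we show that $\kappa_v\ge0$. Consider the components of the fibre which $\rho$ contracts to one of the six points. Write $\Phi_x=\Phi_x'+\Phi_x''$, where $\Phi'_x$ is supported on these components and $\DD_x+\Phi_x'$ is orthogonal to them. Then $\Phi_x'\cdot\Phi_x''=0$. The form $(\Phi_x')^2$ is diagonal, since the curves over different points are disjoint.

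The function $w^\lambda$ is a unit along all other components. So $\DD_\lambda+\Phi'_\lambda=-\dv w^\lambda$ near the fibre, and this is orthogonal to every component. The non-negative form $-\frac12(\Phi''_x)^2$ thus vanishes on $\Lambda$, and is a non-negative multiple of $n(x)^2$. By Lemma \ref{KAPPA}, $\kappa_v\geq0$. We conclude that the denominator of $\tau_n$ has degree $O(n)$.

\subsection*{The place at infinity}
Let $P$ be one of the six points, lying on the boundary curve $D$ with multiplicity $r_P$. Take coordinates $(\alpha,\zeta)$ at $P$ with $D=\{\zeta=0\}$. By Lemmas \ref{CURVE}(b) and \ref{PEN}, $F_1$ is $\zeta$ times a unit. Near $\xi=\infty$ the total space is therefore smooth there, with equation $\zeta=\xi^{-1}\alpha^{r_P}\cdot(\text{unit})$. So near the fibre at infinity we have
\[
\rho^*D=\hat D+\sum_{P\in D}r_PP,
\]
where $\hat D$ is a vertical $\mathbb Q$-divisor. We have $\hat D\cdot P=1$ for $P\in D$, and $\hat D\cdot P=0$ for the other sections. It follows that $\hat D^2=D^2-\sum_{P\in D}r_P$, while the products of distinct $\hat D$ are as on $Y$.

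Let $\Gamma$ be a component of the fibre that is not a boundary curve. It misses the six sections. Either $\rho$ contracts it, or $\rho(\Gamma)$ is defined by a factor of $F_1$, and then its class is $\iota$-invariant by Lemma \ref{PEN}. In both cases $\Gamma$ is orthogonal to $\DD_x$ and to each $\hat D-\hat D'$. By anti-invariance, so is each $\hat D+\hat D'$. We may therefore seek $\Phi_x$ in the span of the divisors $\hat D-\hat D'$.

Suppose $p_3>0$. Put $T_i=(D_i-D_i')/r_i$ and $\hat T_i=(\hat D_i-\hat D_i')/r_i$. As $\sum\lambda_iT_i=-\dv w^\lambda$ for $\lambda\in\Lambda$, the matrix $T_a\cdot T_b$ is a multiple of $p_ap_b$. The boundary curves occur in the cyclic order $D_1,D_3',D_2,D_1',D_3,D_2'$. The primitive normals $x_1/r_1$ and $x_2/r_2$ have determinant $\pm p_3/(r_1r_2)$, so $D_1\cdot D_2'=r_1r_2/p_3$ and $T_1\cdot T_2=-2/p_3$. Hence
\[
\hat T_a\cdot\hat T_b=-2J_{ab},\qquad J=\mathrm{diag}\Big(\frac1{r_a}\Big)+\frac{pp^T}{p_1p_2p_3},\qquad\hat T_a\cdot\DD_x=\frac{2x_a}{r_a}.
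\]
The inverse of $J$ is $\mathrm{diag}(r_a)-(r_ap_ar_bp_b)_{a,b}/(2M)$. So
\[
Q_\infty(x)=\sum_{a,b}\frac{x_a}{r_a}(J^{-1})_{ab}\frac{x_b}{r_b}=\sum_a\frac{x_a^2}{r_a}-\frac{(p\cdot x)^2}{2M}.
\]

Suppose $p_3=0$. Then $D_1$ contains $P_1$ and $P_2'$, and both $D_1-D_1'$ and $D_3-D_3'$ are numerically trivial. The same computation gives
\[
Q_\infty(x)=\frac{(x_1-x_2)^2}{r_1+r_2}+\frac{x_3^2}{r_3}.
\]
Here $r_1=p_2/2$, $r_2=p_1/2$ and $2M=p_1p_2(r_1+r_2)$. So the mixed term is again that of $-(p\cdot x)^2/(2M)$.

Since $p\cdot x=2n$, Lemma \ref{KAPPA} gives $\kappa_\infty=-1/M$ in both cases. The degree of the numerator of $\tau_n$ is that of the denominator minus $\ord_\infty\tau_n$. This proves Theorem \ref{DEG}.\qed

\section{Conclusion}
The doubly periodic reductions of the dual AKP equation are algebraically integrable. Their integrals are the coefficients of an explicit determinant, their generic level sets are Prym varieties up to birational equivalence, and the theta functions (\ref{THETA}) give their general solution. The constants in the degree tables of \cite{KQZ} come from the intersection numbers of the boundary of the toric surface containing the spectral curves.

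We have not treated vanishing coefficients $a_i$, which occur in the reductions to the QD and HADT systems. Nor have we proved that the second differences of the degrees are periodic, as was observed in \cite{KQZ}.

\end{document}
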